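\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
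\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\ADET}{\mathsf{ADET}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FP}{FPdim}
\newcommand{\iEnd}{\underline{\mathrm{End}}}

\begin{document}
\title[$2$-representation theory of the higher Verlinde categories]
{$2$-representation theory of the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable exact module categories over all higher Verlinde
categories of $\mathrm{SL}_2$, symmetric or mixed, in every positive
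characteristic. They are indexed by $\ADET$ diagrams, as in characteristic zero,
except that $\tD_{2r+1}$ disappears in characteristic $2$ and $\tE_7$ disappears
in characteristic $3$. This determines all non-faithful simple finitary
$2$-representations of the Temperley--Lieb category in positive characteristic.
It also gives a Wedderburn theorem for the categories $\Ver_{p^n}$ of Benson,
Etingof, Ostrik and Coulembier: a simple algebra object is a matrix algebra over
the unit or, for odd $p$, over the Clifford algebra of rank one. The proof
combines graphs of norm less than $2$ with a categorical Clifford theory relative
to the Frobenius subcategory.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to extend the $\ADET$ classification of module
categories over quantum $\mathrm{SL}_2$ to the non-semisimple Verlinde categories
of positive characteristic.

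Over $\mathbb{C}$, the Temperley--Lieb category at a root of unity has at most
one nonzero proper tensor ideal. The quotient is a fusion category, whose module
categories are given by $\ADET$ diagrams \cite{KO,Os03,EOgraphs}. In
characteristic $p$ there is an infinite chain of tensor ideals. The abelian
envelopes of the quotients are the higher Verlinde categories
\cite{BE,BEO,Cou,STWZ,Dec}, and only the first of them is semisimple. The
symmetric ones, $\Ver_{p^n}$, are the counterpart in characteristic $p$ of super
vector spaces: by the recent preprint \cite{OAI}, every finite symmetric tensor
category has a fiber functor to one of them. Classifying their exact module
categories is the same as classifying their simple associative algebras up to
Morita equivalence \cite{CSZ}.

The closest earlier result is due to Ostrik \cite[Corollary 2.5]{Os08}, who
describes the Temperley--Lieb actions on \emph{semisimple} categories in any
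characteristic. We know of no previous classification of exact module categories
for the family $\Ver_{p^n}$ or for its mixed analogues. The obstacle is that the
generating object need not act by a symmetric matrix on the Grothendieck group, so
that there is no graph to begin with.

Throughout, $\K$ is an algebraically closed field of characteristic $p>0$, and
categories and functors are $\K$-linear. We follow \cite{EGNO} for tensor
categories. Module categories are nonzero and finite abelian. Fix a root of unity
$\zeta\in\K$ and put $\delta:=-\zeta-\zeta^{-1}$. Let $\ell$ be the order of
$\zeta^2$ if $\zeta\neq\pm1$, and let $\ell:=p$ otherwise. For $n\geq1$ put
$h_n:=\ell p^{n-1}$, and let $\cV_n(\delta)$ be the $n$-th higher Verlinde
category with loop value $\delta$. Thus $\Ver_{p^n}=\cV_n(-2)$.

Recall that the diagrams $\tA_r$, $\tD_r$ ($r\geq4$), $\tE_6$, $\tE_7$, $\tE_8$
and the tadpole $\tT_r$ have Coxeter numbers $r+1$, $2r-2$, $12$, $18$, $30$ and
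$2r+1$. Denote by $\ADET_n(\delta)$ the set of those with Coxeter number $h_n$,
from which we remove
\begin{itemize}
\item $\tT_r$, if $\zeta^{h_n}\neq1$;
\item $\tD_r$ with $r$ odd, if $p=2$;
\item $\tE_7$, if $p=3$.
\end{itemize}
The first restriction is already present over $\mathbb{C}$. Our main results are
as follows.

\begin{thmA}[Theorem \ref{thm:main}]
The equivalence classes of indecomposable exact $\cV_n(\delta)$-module categories
are in bijection with $\ADET_n(\delta)$. Each is determined by its Grothendieck
group, viewed as a module with a basis of simple objects. For $n\geq2$ they are
the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}
\hline
Diagram $\Gamma\in\ADET_n(\delta)$ & Module category & Semisimple\\
\hline
type $\tA$ & the regular module category & no\\
type $\tD$ or $\tT$, $p$ odd & modules over $\one\oplus g$, with $g$ invertible & no\\
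$\tE_6$, $p=2$ & $\Ver_4\oplus\Ver_4$ & no\\
all other cases & one simple object per vertex of $\Gamma$ & yes\\
\hline
\end{tabular}
\end{center}
\end{thmA}

Let $\cT(\delta)$ be the additive Karoubi envelope of the Temperley--Lieb
category, that is, the category of tilting modules for (quantum) $\mathrm{SL}_2$.

\begin{thmB}[Corollary \ref{cor:2rep}]
The equivalence classes of non-faithful simple finitary $2$-representations of
$\cT(\delta)$ are in bijection with $\coprod_{n\geq1}\ADET_n(\delta)$. The
integer $n$ records the apex.
\end{thmB}

For odd $p$, the category $\Ver_{p^n}$ contains super vector spaces, and hence
the Clifford algebra $\mathrm{Cl}_1$ on one odd generator.

\begin{thmC}[Theorem \ref{thm:wedderburn}]
Every simple algebra object of $\Ver_{p^n}$ is isomorphic to $X\otimes X^*$ or,
if $p$ is odd, to $X\otimes\mathrm{Cl}_1\otimes X^*$, for some object $X$. The
Brauer group of $\Ver_{p^n}$ is trivial for $p=2$ and has order $2$ for odd $p$.
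\end{thmC}

The strategy comes from Paegelow's work on the Taft algebra \cite{Pae}. To treat
one cell, he passes to a tensor category attached to it, and then combines
$\ADET$ combinatorics with Clifford theory over a Verlinde subcategory. In his
setting the tensor category is a fusion category, and the subcategory is the
neutral component of a grading. We use instead the Frobenius subcategory of
$\cV_n(\delta)$, which is essentially $\Ver_{p^{n-1}}$. It does not come from a
grading, and restriction to it does not preserve exactness. However, by induction
on $n$ it has almost no exact module categories. This forces a Steinberg tensor
product theorem on every module category of $\cV_n(\delta)$, and that theorem
makes up for the missing symmetry.

Section \ref{sec:ver} collects the known facts that we use and relates
$2$-representations to exact module categories. Section \ref{sec:constr}
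constructs the module categories of Theorem 1. Section \ref{sec:decat} proves a
numerical criterion for semisimplicity, and Section \ref{sec:cliff} develops the
Clifford theory. The classification is completed in Section \ref{sec:class} and
applied to algebra objects in Section \ref{sec:alg}.

\section{Acknowledgments}

Besides \cite{Pae}, we borrow from several sources. We recall the classification
problem for $\Ver_{p^n}$ from lectures of Etingof and Ostrik on \cite{BEO}.
Clifford theory for graded tensor categories is due to Galindo \cite{Gal} and to
Meir and Musicantov \cite{MeMu}. The description of Temperley--Lieb actions by
eigenvectors of graphs is due to Etingof and Ostrik \cite{EOgraphs,Os08}, and the
case $n=1$ of Theorem 1 is essentially theirs. Proposition \ref{prop:2rep} follows
the pattern of \cite{MMMT,Str,CSZ}. The term ``torsion-free'' is taken from
\cite{AD}.

\section{Higher Verlinde categories}\label{sec:ver}

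\subsection{Tilting modules and abelian envelopes}

The category $\cT=\cT(\delta)$ is generated by an object $V$ and has the following
universal property \cite[Theorem 2.4]{Os08}. Monoidal functors from $\cT$ to a
Karoubian monoidal category correspond to objects $X$ with morphisms
$e\colon X\otimes X\to\one$ and $c\colon\one\to X\otimes X$ that satisfy both
zigzag identities and $e\circ c=\delta$.

Define polynomials by $Q_0=0$, $Q_1=1$ and $Q_{j+1}=xQ_j-Q_{j-1}$. Then $\ell$ is
the least $j>0$ with $Q_j(\delta)=0$. The indecomposable objects of $\cT$ are
$T_0=\one$, $T_1=V$, $T_2,\dots$, and $T_{i+1}$ is a summand of $V\otimes T_i$.
With $T_{-1}:=0$ we have
\begin{equation}\label{eq:CG}
V\otimes T_j\cong T_{j-1}\oplus T_{j+1}\qquad(0\leq j\leq\ell-2).
\end{equation}
Put $h_0:=1$. For $r\geq0$ the tilting module $T_{h_r-1}$ is a Weyl module, so its
class is $Q_{h_r}([V])$, see \cite[Proposition 3.3]{STWZ}.

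The next two theorems are taken from \cite{BEO} for $\zeta=1$, and from
\cite[Section 5]{STWZ} and \cite[Sections 2.2 and 3]{Dec} in general.

\begin{theorem}\label{thm:envelope}
\begin{enumerate}
\item The nonzero proper tensor ideals of morphisms in $\cT$ are the $\cJ_n$ for
$n\geq1$, where $\cJ_n$ consists of the morphisms that factor through a sum of
objects $T_i$ with $i\geq h_n-1$.
\item The quotient $\cT/\cJ_n$ is a full monoidal subcategory of a finite braided
tensor category $\cV_n(\delta)$, whose indecomposable projective objects are the
$T_i$ with $h_{n-1}-1\leq i\leq h_n-2$.
\item For every multitensor category $\cF$, restriction is an equivalence from
tensor functors $\cV_n(\delta)\to\cF$ to faithful monoidal functors
$\cT/\cJ_n\to\cF$.
\item In $\cV_n(\delta)$ one has $\FP V=2\cos(\pi/h_n)$. This category is
semisimple if and only if $n=1$.
\end{enumerate}
\end{theorem}

\subsection{Simple and projective objects}

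\begin{theorem}\label{thm:frob}
Let $n\geq2$ and $\delta':=2(-\zeta)^\ell\in\{2,-2\}$. Then $\cV_n(\delta)$ has a
tensor subcategory $\cD\simeq\cV_{n-1}(\delta')$, the \emph{Frobenius
subcategory}, with the following properties.
\begin{enumerate}
\item The objects $T_j\otimes U$, with $0\leq j\leq\ell-1$ and $U$ simple in
$\cD$, form a complete irredundant list of simple objects of $\cV_n(\delta)$.
\item If $W$ denotes the generating object of $\cD$, then
$[V\otimes T_{\ell-1}]=2[T_{\ell-2}]+[W]$.
\end{enumerate}
\end{theorem}

Since $\FP W=2\cos(\pi/p^{n-1})$, the object $W$ is simple, unless $p^{n-1}=2$.
In that case $W=0$ and $\cD=\Vect$.

For odd $p$, the tensor category $\Ver_{p^r}$ is
$\Ver_{p^r}^+\boxtimes\Vect_{\Z/2\Z}$, where $\Ver^+_{p^r}$ is the even part for
the grading by parity of highest weights \cite[Theorem 1.3(2)]{BEO}. Twisting this
grading by the nontrivial $3$-cocycle $\omega$ changes the sign of the loop value.
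Hence $\cV_r(2)\simeq\Ver_{p^r}^+\boxtimes\Vect^\omega_{\Z/2\Z}$. Set
\[
\cE_r:=\Ver^+_{p^r}\quad\text{if $p$ is odd},\qquad
\cE_r:=\Ver_{2^r}\quad\text{if $p=2$}.
\]
Thus $\cD=\cE_{n-1}$ for $p=2$. For odd $p$ we have
$\cD=\cE_{n-1}\boxtimes\langle g\rangle$ with $g$ invertible of order $2$, and
\begin{equation}\label{eq:assoc}
\langle g\rangle\text{ has trivial associator}
\iff\delta'=-2
\iff h_n\text{ is even or }\zeta^{h_n}=1.
\end{equation}
Indeed, $\zeta^\ell=-1$ if $\ell$ is even, and $\zeta^{h_n}=\zeta^\ell=\pm1$ if
$\ell$ is odd.

\begin{lemma}\label{lem:U}
Let $n\geq2$ and let $U\not\cong\one$ be simple in $\cE_{n-1}$. Then
$U^*\cong U$, $\FP U\geq\sqrt2$ and $\FP U\neq2\cos(\pi/h_n)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3(4)]{BEO}, $\Gr(\cE_{n-1})$ is isomorphic to the ring of
integers of $\Q(\cos(\pi/p^{n-1}))$, so $\FP$ is injective on it. Therefore $U$
is self-dual and not invertible, and $U\otimes U$ has length at least $2$. The
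last assertion follows by comparing degrees over $\Q$, since
$\varphi(2\ell p^{n-1})>\varphi(2p^{n-1})$ for Euler's function $\varphi$.
\end{proof}

\begin{lemma}\label{lem:steinberg}
The projective object $S:=T_{h_{n-1}-1}$ of $\cV_n(\delta)$ is simple. For
$n\geq2$ it is isomorphic to $T_{\ell-1}\otimes S'$, where $S'$ is the
corresponding object of $\cD$.
\end{lemma}

\begin{proof}
For $n=1$ we have $S=\one$. For $n\geq2$, the object $S'$ is simple by induction,
and so is $T_{\ell-1}\otimes S'$. Theorem \ref{thm:frob}(ii) says that
$[W]=(Q_{\ell+1}-Q_{\ell-1})([V])$. The identity
$Q_{\ell k}=Q_\ell\cdot\bigl(Q_k\circ(Q_{\ell+1}-Q_{\ell-1})\bigr)$ with
$k=p^{n-2}$ then gives $[S]=[T_{\ell-1}\otimes S']$.
\end{proof}

\subsection{Exact module categories}\label{sub:exact}

We often write $Xy$ for the action of $X$ on an object $y$ of a module category.
A module category is \emph{exact} if $Py$ is projective for every $y$ and every
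projective $P$. It is then a direct sum of indecomposable exact module categories.

Let $\cM$ be indecomposable and exact over a finite tensor category $\cC$, and let
$0\neq y\in\cM$. Then $\cM\simeq\Mod_\cC(A)$ for the internal endomorphism algebra
$A=\iEnd(y)$, and $y$ corresponds to the right module $A$
\cite[Theorem 3.17]{EO04}. In particular, every object of $\cM$ is a quotient of
$Py$ for some projective $P$. Recall also that $\Hom(X,A)=\Hom(Xy,y)$.

\begin{theorem}[{\cite[Theorem 7.1]{CSZ}}]\label{thm:CSZ}
For an algebra $A$ in a finite tensor category $\cC$, the following are
equivalent: $\Mod_\cC(A)$ is exact; $A$ has no nonzero nilpotent ideal; $A$ is a
finite product of simple algebras.
\end{theorem}

Thus $A$ is simple if and only if $\Mod_\cC(A)$ is exact and indecomposable.

\subsection{Categorical cells and simple \texorpdfstring{$2$}{2}-representations}

A \emph{finitary $2$-representation} of $\cT$ is an action on a nonzero
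Hom-finite Karoubian category with finitely many indecomposable objects. It is
\emph{simple} if it has no nonzero proper $\cT$-stable ideal, and \emph{faithful}
if no nonzero morphism of $\cT$ acts as zero. If it is not faithful, its
annihilator is $\cJ_n$ for some $n$. The highest cell that acts nontrivially,
called the \emph{apex}, is then
$\mathtt{C}_n:=\{T_i\mid h_{n-1}-1\leq i\leq h_n-2\}$.

\begin{proposition}\label{prop:2rep}
Taking projective objects induces a bijection from equivalence classes of
indecomposable exact $\cV_n(\delta)$-module categories to equivalence classes of
simple finitary $2$-representations of $\cT$ with apex $\mathtt{C}_n$.
\end{proposition}

\begin{proof}
Put $\cC=\cV_n(\delta)$. Let $\cM$ be indecomposable and exact, and let $f\neq0$
be a morphism between projective objects of $\cM$. For a nonzero projective $P$,
the morphism $Pf$ is nonzero and has projective image and cokernel. So the stable
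ideal generated by $f$ contains the identity of a nonzero projective object $y$.
Every projective object of $\cM$ is a summand of some $P'y$ with $P'$ projective,
which proves simplicity. The annihilator is $\cJ_n$ because $\cC$ acts faithfully.

Conversely, let $\cN$ be simple with apex $\mathtt{C}_n$. Let $\cM$ be the finite
abelian category whose category of projective objects is $\cN$. Each
$T\in\cT/\cJ_n$ acts on $\cM$ by a right exact functor $\rho(T)$. For $X\in\cC$
with projective presentation $P_1\to P_0\to X\to0$, put
$\tilde\rho(X):=\operatorname{coker}(\rho(P_1)\to\rho(P_0))$. By right exactness,
the coherent isomorphisms $\rho(P\otimes P')\cong\rho(P)\rho(P')$ for projective
objects extend uniquely to $\tilde\rho$.

For $T\in\cT/\cJ_n$ there is a natural map $\tilde\rho(T)\to\rho(T)$, compatible
with these isomorphisms. A presentation of $T$ becomes split exact after tensoring
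with a projective $P$, so this map is invertible on all objects $\rho(P)y$. By
simplicity, every object of $\cN$ is a summand of a sum of such objects. Hence the
map is invertible on $\cN$, and therefore on $\cM$. We have thus extended the
action to a right exact action of $\cC$.

By \cite[Section 2]{DSS}, every finite module category with right exact action is
of the form $\Mod_\cC(A)$. Suppose that $I$ is a nonzero proper ideal of $A$. The
morphisms of $\cN$ killed by $-\otimes_AA/I$ form a proper stable ideal. It
contains the nonzero composite
$P'\otimes A\twoheadrightarrow P\otimes I\hookrightarrow P\otimes A$ for suitable
projectives $P,P'$, a contradiction. So $A$ is simple, and $\cM$ is exact and
indecomposable. The two constructions are mutually inverse, since right exact
functors and their natural transformations are determined on projective objects.
\end{proof}

\section{Explicit constructions of module categories}\label{sec:constr}

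\subsection{Actions attached to trees}

Let $\cF$ be $\Vect$ or, if $p=2$, $\Ver_4$. The latter has two simple objects,
$\one$ and its generator $W$. The object $W$ is projective, and $W\otimes W$ is
the projective cover of $\one$, with class $2[\one]$.

For a finite set $I$, let $\Mat_I(\cF)$ be the multitensor category of
$I\times I$ matrices over $\cF$. As $\cF$ is symmetric, we may identify it with
the category of right exact $\cF$-module endofunctors of $\cF^{\oplus I}$.

Let $\Gamma$ be a tree with vertex set $I$, to which we may add one loop, labelled
by a simple object $Z$ of $\cF$. Let $\lambda$ be the loop value of $Z$, so that
$\lambda=1$ for $Z=\one$ and $\lambda=0$ for $Z=W$. Let $X_\Gamma\in\Mat_I(\cF)$
be the symmetric matrix with entry $\one$ for each edge and $Z$ for the loop. Let
$B_\Gamma$ be the matrix over $\K$ with entry $1$ for each edge and $\lambda$ for
the loop.

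\begin{lemma}\label{lem:tree}
Suppose that the real matrix $\FP X_\Gamma$ has largest eigenvalue
$2\cos(\pi/h_n)$. Up to isomorphism there is at most one tensor functor
$\cV_n(\delta)\to\Mat_I(\cF)$ sending $V$ to $X_\Gamma$. It exists if and only if
$B_\Gamma$ has a $\delta$-eigenvector with no zero coordinate.
\end{lemma}

\begin{proof}
We first consider monoidal functors from $\cT$. A nondegenerate pairing $e$ on
$X_\Gamma$ consists of a scalar $b_{xy}\in\K^\times$ for each oriented edge of the
tree, together with a nonzero multiple of the standard pairing on $Z$. The zigzag
identities determine $c$, and $e\circ c=\delta$ reads
\begin{equation}\label{eq:vertex}
\lambda_x+\sum_{y\text{ adjacent to }x}t_{xy}=\delta\quad(x\in I),
\qquad t_{xy}:=b_{xy}/b_{yx}.
\end{equation}
Here the sum runs over the edges of the tree, $\lambda_x=\lambda$ at the vertex
with the loop, and $\lambda_x=0$ elsewhere.

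Automorphisms of $X_\Gamma$ multiply $b_{xy}$ and $b_{yx}$ by an arbitrary common
scalar, and the pairing on $Z$ by an arbitrary square. So isomorphism classes of
functors correspond to solutions of \eqref{eq:vertex} with $t_{xy}t_{yx}=1$.
Removing leaves one at a time shows that there is at most one solution. On a tree
we can always write $t_{xy}=v_y/v_x$ with all $v_x\neq0$, and then
\eqref{eq:vertex} becomes $B_\Gamma v=\delta v$.

It remains to show that such a functor has kernel $\cJ_n$, for then Theorem
\ref{thm:envelope}(iii) applies. Put $\beta=2\cos(\pi/h_n)$. Up to bounded
factors, $X_\Gamma^{\otimes r}$ has length $\beta^r$, so
$\dim\End(X_\Gamma^{\otimes r})=O(\beta^{2r})$. But $\dim\End_\cT(V^{\otimes r})$
is the $r$-th Catalan number, which has growth rate $4>\beta^2$. Hence the kernel
is $\cJ_{n'}$ for some $n'$, and the functor extends to $\cV_{n'}(\delta)$. The
extension is exact and faithful, so it changes lengths by bounded factors.
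Comparing growth rates gives $2\cos(\pi/h_{n'})=\beta$, that is, $n'=n$.
\end{proof}

\subsection{Semisimple module categories}

For a diagram $\Gamma$ of type $\tD$ or $\tE$, let $a(\Gamma)$ be the number of
vertices on its longest arm, including the branch vertex. Thus $a(\tD_r)=r-2$ and
$a(\tE_r)=r-3$. Put $a(\tA_r)=a(\tT_r)=r$.

\begin{proposition}\label{prop:ss}
Taking the graph of the action of $V$ gives a bijection from equivalence classes
of indecomposable semisimple $\cV_n(\delta)$-module categories to those
$\Gamma\in\ADET_n(\delta)$ with $a(\Gamma)<\ell$. For $n=1$ these are all elements
of $\ADET_1(\delta)$. For $n\geq2$ they are the elements of $\ADET_n(\delta)$ in
the list
\begin{equation}\label{eq:sslist}
\tD_r\ \ (p=2),\qquad \tE_6\ \ (p=3),\qquad \tE_7\ \ (p=2),\qquad
\tE_8\ \ (p=2,3,5).
\end{equation}
\end{proposition}

\begin{proof}
Put $h=h_n$. On an indecomposable semisimple module category, the self-dual object
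$V$ acts by the adjacency matrix of a connected graph $\Gamma$ of norm
$2\cos(\pi/h)$. Such a graph is an $\ADET$ diagram with Coxeter number $h$, see
\cite[Section 1.4]{GHJ} and \cite{EOgraphs}. By Lemma \ref{lem:tree}, we must
decide which of these diagrams have a $\delta$-eigenvector without zeros. Starting
from the free end of an arm, any $\delta$-eigenvector is proportional to
$(Q_1(\delta),Q_2(\delta),\dots)$. So $a(\Gamma)<\ell$ is necessary, and we now
assume it.

In types $\tA$ and $\tT$ this gives $h<2\ell$, whence $n=1$ and $h=\ell$. In type
$\tA$ the remaining equation is $Q_h(\delta)=0$, which holds. In type $\tT_r$ it
is the vanishing of
$Q_{r+1}(\delta)-Q_r(\delta)=(-1)^r\sum_{i=-r}^r\zeta^i$, which is equivalent to
$\zeta^h=1$.

In types $\tD$ and $\tE$, the eigenvalue equations away from the branch vertex
have a one-dimensional solution space, spanned by a vector without zeros. So it
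suffices to show that $\delta$ is an eigenvalue of $B_\Gamma$. The integral
characteristic polynomial is divisible by the minimal polynomial of
$2\cos(\pi/h)$. The roots of the latter in $\K$ are the $\eta+\eta^{-1}$, where
the order of $\eta$ is the prime-to-$p$ part of $2h$. We claim that $\eta=-\zeta$
has this order. If $p$ is odd, then $\ell$ is even because $h$ is, and $-\zeta$
has order $2\ell$. If $p=2$, then either $\ell$ is odd and is the order of
$\zeta=-\zeta$, or $\ell=2$ and $\zeta=1$. This proves the claim.

Finally we list the cases, using that $\ell$ is prime to $p$ or equal to $p$. For
$n=1$ we always have $a(\Gamma)<h=\ell$; moreover type $\tD$ cannot occur for
$p=2$, nor $\tE_7$ for $p=3$. Let $n\geq2$. In type $\tD$, the inequality
$h/2-1<\ell$ means that $p=2$ and $h=2\ell$ with $\ell$ odd. Equivalently, $p=2$
and the rank $h/2+1$ is even. In type $\tE$, the possible pairs $(p,\ell)$ are
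\[
\tE_6:\ (2,3),(3,4);\qquad\tE_7:\ (2,9),(3,2);\qquad\tE_8:\ (2,15),(3,10),(5,6).
\]
The inequality $a(\Gamma)<\ell$ fails exactly for $(2,3)$ and $(3,2)$.
\end{proof}

\subsection{Non-semisimple module categories}

Let $n\geq2$. Besides the regular module category, we need two examples.

\begin{example}[Types $\tD$ and $\tT$ for odd $p$]\label{ex:DT}
Assume that $p$ is odd and that the conditions \eqref{eq:assoc} hold. Equivalently,
$p$ is odd and $\ADET_n(\delta)$ contains a diagram of type $\tD$ or $\tT$, which
is then unique. The group algebra $B:=\one\oplus g$ is simple, so
$\cM_g:=\Mod_{\cV_n(\delta)}(B)$ is indecomposable and exact. It is not
semisimple: projective $B$-modules are projective in $\cV_n(\delta)$, and $B$ is
not. The object $g$ fixes the simple module $B$, whereas it fixes no simple object
of $\cV_n(\delta)$, by Theorem \ref{thm:frob}(i).
\end{example}

\begin{example}[Type $\tE_6$ for $p=2$]\label{ex:E6}
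Assume that $p=2$ and $h_n=12$, that is, $\ell=3$, $\delta=1$ and $n=3$. Take
$\cF=\Ver_4$ and
\[
X_\Gamma=\begin{pmatrix}0&\one\\ \one&W\end{pmatrix},\qquad
B_\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The largest eigenvalue of $\FP X_\Gamma$ is $(\sqrt2+\sqrt6)/2=2\cos(\pi/12)$, and
$(1,1)$ is a $\delta$-eigenvector of $B_\Gamma$. By Lemma \ref{lem:tree},
$\cM_{\mathrm{ex}}:=\Ver_4\oplus\Ver_4$ is a $\cV_3(1)$-module category. Since
$V\otimes V\cong\one\oplus T_2$, the object $T_2$ acts by
\[
\begin{pmatrix}0&W\\W&W\otimes W\end{pmatrix},
\]
which has projective entries. The same then holds for every $T_i$ with $i\geq2$,
so $\cM_{\mathrm{ex}}$ is exact. If $x_0,x_1$ are the two unit objects, then
\[
Vx_0\cong x_1,\quad Vx_1\cong x_0\oplus Wx_1,\quad
[VWx_1]=2[x_1]+[Wx_0],\quad VWx_0\cong Wx_1.
\]
So $V$ acts through the Dynkin diagram $\mathsf{F}_4$, and $\cM_{\mathrm{ex}}$ is
indecomposable. It is not semisimple and has four simple objects, while
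$\cV_3(1)$ has six.
\end{example}

\section{Decategorification and a criterion for semisimplicity}\label{sec:decat}

In Sections \ref{sec:decat} and \ref{sec:cliff} we fix $n\geq2$ and an
indecomposable exact module category $\cM$ over $\cC:=\cV_n(\delta)$. Put
\[
\theta:=\pi/h_n,\qquad\beta:=2\cos\theta<2,\qquad
q_j:=Q_j(\beta)=\frac{\sin j\theta}{\sin\theta}.
\]
Since $\ell\theta\leq\pi/2$, we have $1=q_1<q_2<\dots<q_\ell$.

\subsection{The dimension function}

The sum of the simple objects of $\cC$ acts on $\Gr(\cM)$ by a matrix with
positive entries. As $\Gr(\cC)$ is commutative, the Perron--Frobenius theorem
provides an additive function $d\colon\Gr(\cM)\to\mathbb{R}$, positive on nonzero
objects and unique up to a scalar, with
\[
d(Xy)=\FP(X)\,d(y).
\]
Choose a simple object $m$ for which $d(m)$ is minimal, and normalize $d(m)=1$.
Every object $y$ with $0<d(y)<2$ is then simple. Define
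\[
m_j:=T_jm\quad(-1\leq j\leq\ell-1),\qquad s:=m_{\ell-1}.
\]
We have $d(m_j)=q_{j+1}$, so $m_0$ and $m_1$ are simple. By \eqref{eq:CG} and
Theorem \ref{thm:frob}(ii),
\begin{equation}\label{eq:arm}
Vm_j\cong m_{j-1}\oplus m_{j+1}\quad(0\leq j\leq\ell-2),\qquad
[Vs]=2[m_{\ell-2}]+[Wm].
\end{equation}

We will repeatedly use the adjunction $\Hom(Vx,y)\cong\Hom(x,Vy)$ and the
following observation.

\begin{lemma}\label{lem:split}
If a simple object $x$ is both a subobject and a quotient of $z$, and
$d(z)<2d(x)$, then $x$ is a direct summand of $z$.
\end{lemma}

\begin{proof}
The multiplicity of $x$ in $z$ is one, so the composite $x\to z\to x$ is nonzero.
\end{proof}

\subsection{Branching forces semisimplicity}

\begin{proposition}\label{prop:branch}
If one of $m_0,\dots,m_{\ell-1}$ is not simple, then $\cM$ is semisimple.
\end{proposition}

\begin{proof}
Let $a\geq0$ be minimal such that $m_a$ is not simple, and put $x:=m_{a-1}$. Then
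$2\leq a\leq\ell-1$. In particular $\delta\neq0$, so $\one$ is a summand of
$V\otimes V$. We have $Vx\cong m_{a-2}\oplus m_a$ and
\[
d(Vm_a)=q_a+q_{a+2}=2d(x)+\varepsilon,\qquad
\varepsilon:=2\cos((a+1)\theta)<\beta\leq d(x).
\]

\emph{Step 1: $m_a$ has a simple summand $e$ with $Ve\cong x$.} Choose a simple
quotient $y$ of $m_a$ and a simple subobject $z$ of the kernel of $m_a\to y$. By
adjunction, $x$ is a subobject of $Vy$ and a quotient of $Vz$. So each of the
numbers $d(Vy)-d(x)$ and $d(Vz)-d(x)$ is either $0$ or at least $1$. Their sum is
at most $\varepsilon<2$. Hence $Ve\cong x$ for some $e\in\{y,z\}$.

Now $e$ is a summand of $VVe\cong m_{a-2}\oplus m_a$. Both $\Hom(e,Vx)$ and
$\Hom(Vx,e)$ are isomorphic to $\End(x)=\K$, and $e$ is a subobject or a quotient
of $m_a$. Therefore $e\not\cong m_{a-2}$, and $m_a\cong e\oplus f_1$ with
$f_1\neq0$.

\emph{Step 2: $f_1$ is simple and $d(f_1)\leq d(x)$.} If $f_1$ were not simple,
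the argument at the beginning of Step 1 would give two composition factors $x$ in
$Vf_1$. This is impossible, as $d(Vf_1)=d(x)+\varepsilon<2d(x)$. Moreover,
\[
\beta\,d(f_1)=q_{a+2}\leq q_{a+1}+1\leq q_{a+1}+q_{a-1}=\beta\,d(x).
\]

\emph{Step 3: the third arm.} Put $f_0:=x$. Suppose that $f_{i-1}$ is simple and
that $f_i$ is a simple summand of $Vf_{i-1}$ with $d(f_i)\leq d(f_{i-1})$. By
adjunction and Lemma \ref{lem:split}, $Vf_i\cong f_{i-1}\oplus f_{i+1}$ for an
object $f_{i+1}$, and
\[
d(f_{i+1})=\beta\,d(f_i)-d(f_{i-1})<d(f_i).
\]
Since $d(f_2)=\varepsilon<2$, each of $f_2,f_3,\dots$ is simple or zero. The
construction therefore continues until it reaches zero, which it does because
there are only finitely many simple objects.

The direct sums of the simple objects $m_0,\dots,m_{a-1},e,f_1,f_2,\dots$ thus
form a $V$-stable subcategory. So $Pm$ is semisimple for every projective
$P\in\cC$. It is also projective, and every simple object of $\cM$ is a quotient
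of such an object. Hence all simple objects of $\cM$ are projective.
\end{proof}

\section{Categorical Clifford theory}\label{sec:cliff}

\begin{definition}
A finite tensor category is \emph{torsion-free} if each of its indecomposable
exact module categories is equivalent to the regular one.
\end{definition}

Throughout this section we assume that $\cE:=\cE_{n-1}$ is torsion-free. This will
be supplied by the induction in Section \ref{sec:class}.

\subsection{A tensor product theorem for module categories}

The restriction of $\cM$ to $\cE$ need not be exact. The next result provides a
substitute.

\begin{proposition}\label{prop:cliff}
There are simple objects $x_1,\dots,x_k$ of $\cM$ such that the functor
\[
\cE^{\oplus k}\to\cM,\qquad(Y_i)_i\mapsto\bigoplus_iY_ix_i,
\]
is fully faithful. Its essential image $\cM'$ is closed under subquotients and
contains every simple object of $\cM$.
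\end{proposition}

\begin{proof}
Let $R\in\cE$ be the internal endomorphism algebra, relative to $\cE$, of a
projective generator of $\cM$. Then $\cM\simeq\Mod_\cE(R)$ as $\cE$-module
categories \cite[Theorem 7.10.1]{EGNO}. Let $J$ be the largest nilpotent ideal of
$R$, and put $\cM':=\Mod_\cE(R/J)$. This is a full $\cE$-stable subcategory closed
under subquotients. If $y$ is a simple $R$-module, then $yJ\neq y$ by nilpotence,
so $yJ=0$ and $y\in\cM'$.

The algebra $R/J$ has no nonzero nilpotent ideal, so $\cM'$ is exact over $\cE$ by
Theorem \ref{thm:CSZ}. As $\cE$ is torsion-free, $\cM'\simeq\cE^{\oplus k}$. Take
the $x_i$ to be the images of the unit objects.
\end{proof}

Call $x_1,\dots,x_k$ the \emph{primitive} objects of $\cM$. The simple objects of
$\cM$ are exactly the $Ux$, with $U$ simple in $\cE$ and $x$ primitive, and this
expression is unique. We call $d(x)$ the \emph{weight} of $Ux$. A simple object is
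primitive if and only if it is not of the form $Uy$ with $U\not\cong\one$ simple
in $\cE$. In particular, for odd $p$ the object $g$ permutes the primitive
objects. This has three consequences.
\begin{itemize}
\item If $x$ is primitive and $U$ is simple in $\cD$, then $Ux$ is simple.
\item If $y$ is simple and $Y\in\cD$, then every composition factor of $Yy$ has
the same weight as $y$.
\item A simple object $y$ with $d(y)<\sqrt2$ is primitive, by Lemma \ref{lem:U}.
In particular $m$ is primitive.
\end{itemize}

\subsection{Primitivity along the first arm}

\begin{proposition}\label{prop:prim}
Suppose that $m_0,\dots,m_{\ell-1}$ are simple. Then one of the following holds.
\begin{enumerate}
\item All of $m_0,\dots,m_{\ell-1}$ are primitive.
\item We have $(p,\ell,n)=(2,3,3)$, the objects $m_0$ and $m_1$ are primitive,
and $m_2\cong Wm_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (i) fails, and let $j\geq1$ be minimal such that $m_j$ is not
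primitive. Write $m_j\cong Ux$ with $x$ primitive and $U\not\cong\one$ simple in
$\cE$. Put $u:=\FP U\geq\sqrt2$. Since $\cD\neq\Vect$, the object $W$ is simple,
and hence so is $Wm$.

The object $Ux$ is a summand of $Vm_{j-1}$. As $U$ and $V$ are self-dual and
commute, the simple object $Um_{j-1}$ is a subobject and a quotient of $Vx$.
Furthermore,
\[
d(Vx)=\frac{\beta q_{j+1}}{u}\leq\frac{\beta^2q_j}{u}<2uq_j=2d(Um_{j-1}).
\]
By Lemma \ref{lem:split} there is an object $y$ with
\begin{equation}\label{eq:y}
Vx\cong Um_{j-1}\oplus y,\qquad Vm_j\cong UUm_{j-1}\oplus Uy.
\end{equation}
Note that $UUm_{j-1}$ has length at least $2$.

\emph{Step 1: $j\geq2$.} Suppose that $j=1$. If $y=0$, then $\beta^2=u^2$,
contrary to Lemma \ref{lem:U}. So $Vm_1$ has length at least $3$. By
\eqref{eq:arm}, it follows that $\ell=2$ and that the composition factors of
$Vm_1$ are $m$, $m$ and $Wm$. Thus $Uy$ is simple, and $d(Uy)>1$ forces
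$Uy\cong Wm$. Hence $y$ is simple of weight $1$, and $d(y)=\FP(W)/u<\sqrt2$. So
$y$ is primitive and $d(y)=1$. Then $Vy$ is simple, and
$\Hom(Vy,x)\cong\Hom(y,Vx)\neq0$ gives $d(x)=\beta$. But $d(x)=\beta/u$, a
contradiction. Therefore $m_1$ is primitive and $\ell\geq3$.

\emph{Step 2: $Vs$ is decomposable.} Suppose first that $j=\ell-1$. If $y=0$, then
all composition factors of $Vs\cong UUm_{\ell-2}$ have weight $q_{\ell-1}>1$. But
the factor $Wm$ has weight $1$. So $y\neq0$, and \eqref{eq:y} decomposes $Vs$.

Suppose now that $j\leq\ell-2$. Then $Vm_j\cong m_{j-1}\oplus m_{j+1}$ has length
$2$, so $y=0$. By Proposition \ref{prop:cliff}, we get
$U\otimes U\cong\one\oplus U'$ with $U'$ simple and $m_{j+1}\cong U'm_{j-1}$. In
particular $\FP U'>1$. It follows that
\[
Vm_{j+1}\cong U'Vm_{j-1}\cong U'm_{j-2}\oplus U'Ux.
\]
The first summand is nonzero since $j\geq2$. The second has length at least $2$,
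because $U$ is a proper quotient of $U'\otimes U$. So $Vm_{j+1}$ is decomposable
and has length at least $3$. By \eqref{eq:arm} this forces $j+1=\ell-1$, that is,
$m_{j+1}=s$.

\emph{Step 3: conclusion.} By Step 2 the socle of $Vs$ has length at least $2$.
On the other hand, $\Hom(m_{\ell-2},Vs)\cong\Hom(m_{\ell-3}\oplus s,s)$ is
one-dimensional. By \eqref{eq:arm}, the socle must contain $Wm$. Adjunction gives
a nonzero morphism $Wm_1\to s$ between simple objects, so $s\cong Wm_1$. Applying
$d$, we obtain
\[
q_\ell=2\beta\cos\ell\theta,\qquad\text{that is,}\qquad
\tan\ell\theta=2\sin2\theta.
\]
Since $\ell\theta<\tan\ell\theta$ and $2\sin2\theta<4\theta$, we get $\ell=3$. The
equation becomes $\beta^2-1=\beta(\beta^3-3\beta)$, and $\beta>1$ gives
$\beta^2=2+\sqrt3$. Hence $h_n=12$ and $p^{n-1}=4$, which is (ii).
\end{proof}

\subsection{Reconstruction of the module category}

\begin{proposition}\label{prop:caseI}
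In case (i) of Proposition \ref{prop:prim}, either $\cM\simeq\cC$, or the
assumptions of Example \ref{ex:DT} hold and $\cM\simeq\cM_g$.
\end{proposition}

\begin{proof}
Let $A:=\iEnd(m)\in\cC$. Put $G:=\{\one,g\}$ if $p$ is odd and $gs\cong s$, and
$G:=\{\one\}$ otherwise. By \eqref{eq:arm}, $m_{\ell-2}$ is the only composition
factor of $Vs$ of multiplicity at least $2$, so it is fixed by $G$. Descending
induction with \eqref{eq:arm} shows that $G$ fixes every $m_j$, including $m$.
Hence $A$ has the subobject $A_0:=\bigoplus_{\gamma\in G}\gamma$. We claim that
$A=A_0$.

Let $L=T_j\otimes U$ be a simple object of $\cC$, with $U\in\cD$. Then
$Lm\cong Um_j$ is simple of weight $q_{j+1}$. In particular, for the object $S$ of
Lemma \ref{lem:steinberg}, $Sm\cong S's$ is simple. It is also projective, since
$\cM$ is exact. If $Lm\cong Sm$, then $j=\ell-1$ by comparison of weights, and the
uniqueness in Proposition \ref{prop:cliff} gives $U\cong S'\otimes\gamma$ with
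$\gamma\in G$. Thus the simple objects $L$ with $Lm\cong Sm$ are exactly the
pairwise non-isomorphic objects $S\otimes\gamma$, $\gamma\in G$.

Since $S$ and $Sm$ are simple and projective, for every $X\in\cC$ we get
\begin{align*}
\dim\Hom(X^*\otimes S,A)&=\dim\Hom(Sm,Xm)=[Xm:Sm]\\
&=\sum_{\gamma\in G}[X:S\otimes\gamma]=\dim\Hom(X^*\otimes S,A_0).
\end{align*}
As $X^*\otimes S$ is projective, this means that $\Hom(X^*\otimes S,A/A_0)=0$.
Every object $Y$ of $\cC$ is a quotient of $Y\otimes S^*\otimes S$, so $A=A_0$.

If $A=\one$, then $\cM\simeq\cC$. Otherwise $A=\one\oplus g$. The multiplication
$g\otimes g\to\one$ is nonzero, because $A$ corresponds to $m$ and is therefore
simple as a right module. Associativity then forces the associator of
$\langle g\rangle$ to be trivial, and rescaling $g$ identifies $A$ with the
algebra $B$ of Example \ref{ex:DT}.
\end{proof}

\begin{proposition}\label{prop:caseII}
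In case (ii) of Proposition \ref{prop:prim}, we have
$\cM\simeq\cM_{\mathrm{ex}}$.
\end{proposition}

\begin{proof}
Here $\cD=\cE=\Ver_4$ and $S\cong T_2\otimes W$. Every simple object of $\cM$ is a
composition factor of some $Um_j$ with $U\in\cD$, so the primitive objects are
$m_0$ and $m_1$.

The object $Sm\cong WWm_1$ is projective in $\cM$. Hence so is $Wm_1$, which is a
summand of $WWWm_1$. So is $Wm_0$, which is a summand of $VWm_1$, and so is
$WWm_0$. These four projective objects lie in $\cM'$, and each simple object of
$\cM$ is a quotient of one of them. As $\cM'$ is closed under sums and quotients,
$\cM=\cM'\simeq\cD\oplus\cD$ as $\cD$-module categories.

By means of the braiding, objects of $\cC$ act on $\cM$ by $\cD$-module functors.
The action therefore lifts to a tensor functor $\cC\to\Mat_2(\cD)$. Since
$Vm_0\cong m_1$ and $Vm_1\cong m_0\oplus Wm_1$, this functor sends $V$ to the
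matrix $X_\Gamma$ of Example \ref{ex:E6}. The uniqueness in Lemma \ref{lem:tree}
finishes the proof.
\end{proof}

\section{Classification of exact module categories}\label{sec:class}

\begin{lemma}\label{lem:tf}
If $\Ver_{p^r}$ has exactly $|\ADET_r(-2)|$ indecomposable exact module categories
up to equivalence, then $\cE_r$ is torsion-free.
\end{lemma}

\begin{proof}
Here $\zeta=1$ and $h_r=p^r$. For $p=2$, the set $\ADET_r(-2)$ consists of one
diagram, of type $\tA$, and $\cE_r=\Ver_{2^r}$.

For odd $p$, the set consists of two diagrams, of types $\tA$ and $\tT$. Let $\cN$
be an indecomposable exact $\cE_r$-module category. Pull back $\cN$ and $\cE_r$
along the tensor functor $\cE_r\boxtimes\Vect_{\Z/2\Z}\to\cE_r$ that forgets the
grading. The results are indecomposable and exact over $\Ver_{p^r}$. Neither is
the regular module category, because the odd invertible object acts trivially on
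them. So they are equivalent, and restricting to $\cE_r$ gives $\cN\simeq\cE_r$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $n\geq1$, the equivalence classes of indecomposable exact
$\cV_n(\delta)$-module categories are in bijection with $\ADET_n(\delta)$. For
$n=1$ they are given by Proposition \ref{prop:ss}, and for $n\geq2$ by the table
in Theorem 1. Two of them are equivalent if and only if their Grothendieck groups
are isomorphic as $\Gr(\cV_n(\delta))$-modules with bases of simple objects.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $\zeta$ simultaneously. For $n=1$ the unit object
is projective, so exact module categories are semisimple and Proposition
\ref{prop:ss} applies.

Let $n\geq2$. By induction and Lemma \ref{lem:tf}, the category $\cE_{n-1}$ is
torsion-free, so the results of Section \ref{sec:cliff} are available. Let $\cM$
be indecomposable and exact. If one of $m_0,\dots,m_{\ell-1}$ is not simple, then
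$\cM$ is semisimple by Proposition \ref{prop:branch}. By Proposition
\ref{prop:ss}, the semisimple module categories correspond to the elements of
$\ADET_n(\delta)$ listed in \eqref{eq:sslist}.

If $m_0,\dots,m_{\ell-1}$ are all simple, then Propositions \ref{prop:prim},
\ref{prop:caseI} and \ref{prop:caseII} show that $\cM$ is $\cV_n(\delta)$, $\cM_g$
or $\cM_{\mathrm{ex}}$. None of these is semisimple. By Examples \ref{ex:DT} and
\ref{ex:E6}, they are pairwise non-equivalent, and they exist exactly for the
remaining elements of $\ADET_n(\delta)$. These are the diagram of type $\tA$, the
diagram of type $\tD$ or $\tT$ for odd $p$, and $\tE_6$ for $p=2$.

Finally, the based module $\Gr(\cM)$ detects whether all $m_j$ are simple, and
hence whether $\cM$ is semisimple. In the semisimple case it determines the graph.
In the other case, $\cM_g$ and $\cM_{\mathrm{ex}}$ are distinguished from the
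regular module category by the action of $g$ and by the rank, respectively.
\end{proof}

Together with Proposition \ref{prop:2rep}, this gives Theorem 2.

\begin{corollary}\label{cor:2rep}
The equivalence classes of simple finitary $2$-representations of $\cT(\delta)$
with apex $\mathtt{C}_n$ are in bijection with $\ADET_n(\delta)$. Every
non-faithful simple finitary $2$-representation arises in this way for a unique
$n\geq1$.
\end{corollary}

\begin{remark}
We make no claim about faithful $2$-representations. They have no apex, and already
the semisimple ones come in continuous families \cite{Os08}.
\end{remark}

\section{Algebra objects in \texorpdfstring{$\Ver_{p^n}$}{Ver}}\label{sec:alg}

In this section $\zeta=1$. For odd $p$, let $g$ be the odd line in
$\mathrm{sVec}\subset\Ver_{p^n}$, so that $\mathrm{Cl}_1=\one\oplus g$. By the
Brauer group we mean the group of Morita classes of Azumaya algebras.

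\begin{theorem}\label{thm:wedderburn}
Let $A$ be a simple algebra in $\Ver_{p^n}$. Then $A\cong X\otimes X^*$, or $p$ is
odd and $A\cong X\otimes\mathrm{Cl}_1\otimes X^*$, for some nonzero object $X$. In
particular $A$ is Azumaya. The Brauer group of $\Ver_{p^n}$ is trivial for $p=2$
and has order $2$ for odd $p$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:CSZ}, $A$ is the internal endomorphism algebra of an object
$y$ of an indecomposable exact module category. By Theorem \ref{thm:main}, there
is one such module category for $p=2$, namely the regular one. For odd $p$ there
are two. The second is the category of $\mathrm{Cl}_1$-modules, which is not the
regular one because $g$ fixes its simple objects.

In the regular case $y$ is an object $X$, and $A\cong X\otimes X^*$. A
$\mathrm{Cl}_1$-module $y$ is isomorphic to $X\otimes\mathrm{Cl}_1$, where $X$ is
its component in $\Ver^+_{p^n}$. In that case
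$A\cong X\otimes\mathrm{Cl}_1\otimes X^*$. The remaining assertions follow,
because $\mathrm{Cl}_1$ is Azumaya and every Azumaya algebra is simple.
\end{proof}

\begin{remark}
The theorem also holds in $\Ver_{p^\infty}=\bigcup_n\Ver_{p^n}$, since each algebra
object lies in some $\Ver_{p^n}$. It applies, for instance, to the Azumaya
quotients of Weyl algebras constructed by Etingof \cite{Et}.
\end{remark}

For odd $p$, the even part $\Ver^+_{p^n}$ is torsion-free by Lemma \ref{lem:tf}
and Theorem \ref{thm:main}. The following result treats the even parts in
characteristic $2$, and so completes the classification for the whole chain of
categories constructed in \cite{BE}.

\begin{corollary}
For $n\geq2$, the category $\Ver^+_{2^n}$ has exactly two indecomposable exact
module categories up to equivalence, namely the even and the odd part of
$\Ver_{2^n}$.
\end{corollary}

\begin{proof}
A simple algebra in $\Ver^+_{2^n}$ is simple in $\Ver_{2^n}$, so it has the form
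$X\otimes X^*$. Such an algebra is even if and only if $X$ is homogeneous. Its
even right modules are then the $Y\otimes X^*$, with $Y$ of the same parity as
$X$. This gives the two module categories. They are not equivalent: the even part
contains an object with internal endomorphism algebra $\one$, and the odd part
does not, since $\one$ is the only invertible object of $\Ver_{2^n}$.
\end{proof}

\end{document}
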